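\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cGt}{\widetilde{\mathcal{G}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
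\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\spin}{\mathfrak{spin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Conformal and Ambient Holonomy Groups]{Conformal and Ambient Holonomy
Groups of Smooth Conformal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{C}ap, Gover, Graham and Hammerl identified the infinitesimal holonomy of a
conformal manifold with that of its ambient metric. We compare the holonomy
groups themselves, for conformal structures which are only smooth. Locally on a
dense open set, some ambient metric has exactly the conformal holonomy group,
unless the holonomy algebra belongs to a short list. For signatures
$(p,q)\neq(2,3)$ with $p\leq q$, this holds for all smooth structures precisely
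when $p=0$, or $p=1$ and $q$ is even, or $p=2$ and $q\geq4$. In definite
signature we solve the global problem in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two connections of rank $n+2$ are attached to a conformal manifold $(M,c)$ of
signature $(p,q)$, $n=p+q\geq3$. One is the normal connection on the standard
tractor bundle $\cT$ \cite{BEG}, whose holonomy group $\Hol_x(M,c)$ is the
conformal holonomy. The other is the Levi-Civita connection of a
Fefferman-Graham ambient metric $\gt$ \cite{FG}, defined on a neighborhood
$\cGt$ of the ray bundle $\cG$ of metrics in $c$. Along $\cG$ the second
connection restricts to the first \cite{CG1}. So if $z\in\cG$ lies over $x$,
the natural identification $\ev_z$ of $\cT_x$ with $T_z\cGt$ carries conformal
holonomy into ambient holonomy.

\v{C}ap, Gover, Graham and Hammerl \cite{CGGH} proved that this inclusion is an
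equality at the infinitesimal level. Let $\hol_x$ be the span of the values at
$x$ of the tractor curvature endomorphisms and their iterated covariant
derivatives. Then $\ev_z(\hol_x)$ is the corresponding span for $\gt$, provided
that for $n$ even at most $n/2-2$ of the vector fields used are transverse to
$\cG$. They deduced equality of restricted holonomy groups for real-analytic
structures of odd dimension. For $n$ even and vanishing obstruction tensor,
Hammerl \cite{H1} recently removed the restriction on transverse derivatives,
for a suitable $\gt$ and locally on a dense open set. For real-analytic data he
obtained equality of the holonomy algebras there.

These results concern either Taylor series along $\cG$ or real-analytic data.
For a smooth structure the ambient series need not converge, and a metric with
the right Taylor series can have much larger holonomy away from $\cG$. We say
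that an ambient metric for a connected conformal manifold $(U,c)$, with $\cGt$
connected, \emph{realizes the conformal holonomy} if
$$
\ev_z\big(\Hol_x(U,c)\big)=\Hol_z(\cGt,\gt).
$$
These are the full holonomy groups. The question studied here is whether a
smooth conformal structure has such an ambient metric.

The answer depends on the representation of the holonomy algebra $\fh$ on
$V=\cT_x$. By \cite[Theorem D]{H2}, an irreducible conformal holonomy algebra
is either $\so(V)$, or one of $\so(k,\C)$, $\fg_2^\C$, $\spin(7,\C)$ with the
tractor metric the real part of an invariant complex bilinear form, or one of
\begin{equation}\label{list}
\su(a,b),\qquad \fsp(a,b),\qquad \fg_{2(2)}\subset\so(3,4),\qquad
\spin(4,3)\subset\so(4,4).
\end{equation}
We call $\fh$ \emph{exceptional} in two cases. The first is that $\fh$ is one
of the irreducible algebras \eqref{list}. The second is that $\fh$ is
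reducible, preserves no nondegenerate subspace other than $0$ and $V$, and
\emph{every} minimal invariant subspace $N$ (necessarily totally null)
satisfies one of the following:
\begin{enumerate}
\item[(a)] $2\dim N=n+2$;
\item[(b)] $N$ has a complex structure, with $\dim_\C N\geq2$, for which
$\fh|_N$ contains $\fsl(N,\C)$ or $\fsp(N,\C)$.
\end{enumerate}
For $n$ odd, only $\fg_{2(2)}$ and (b) can occur, and (b) requires $p,q\geq3$.

\begin{theorem}\label{main}
Let $(M,c)$ be a smooth conformal manifold of any signature and of dimension
$n\geq3$. There is a dense open set $M_0\subset M$ with the following property.
If $x\in M_0$ and $\hol_x$ is not exceptional, then $x$ has a neighborhood $U$
with a smooth ambient metric which realizes the conformal holonomy of $(U,c)$.
Both groups are connected, with Lie algebra $\hol_x$.
\end{theorem}

\noindent
No assumption is made on the obstruction tensor. In particular, the
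infinitesimal holonomy of this metric equals $\hol_x$ with no restriction on
transverse derivatives.

The hypothesis on $\hol_x$ cannot simply be dropped, even for $n$ odd. The next
theorem determines, with one signature left out, exactly when it can.

\begin{theorem}\label{signatures}
Let $p\leq q$, $p+q\geq3$ and $(p,q)\neq(2,3)$.
\begin{enumerate}
\item Suppose that $p=0$, or $p=1$ and $q$ is even, or $p=2$ and $q\geq4$. Then
on every smooth conformal manifold of signature $(p,q)$, the conformal holonomy
is realized by an ambient metric locally on a dense open set.
\item In all other cases there is a smooth conformal manifold of signature
$(p,q)$ such that no connected open subset has an ambient metric realizing its
conformal holonomy. If $p\geq3$, it can be chosen to have an ambient metric
which is Ricci-flat to infinite order.
\end{enumerate}
\end{theorem}

\noindent
In signature $(2,3)$ the only exceptional algebra is $\fg_{2(2)}$. We have not
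been able to decide that case.

In definite signature we can treat all points of $M$ at once. If $I$ is a
parallel tractor, write $\sigma=\la I,X\ra$ for the associated almost Einstein
scale, where $X$ is the canonical tractor.

\begin{theorem}\label{definite}
Let $(M,c)$ be a connected smooth conformal manifold of positive definite
signature and dimension $n\geq3$, with holonomy algebra $\fh$.
\begin{enumerate}
\item If $\fh\neq\so(n+1,1)$, then $(M,c)$ is real-analytic.
\item If $n$ is odd or $\fh=\so(n+1,1)$, there is an ambient metric over all of
$M$ which realizes the conformal holonomy.
\item If $n$ is even and $\fh\neq\so(n+1,1)$, such a metric exists if and only
if the following holds for every locally defined parallel tractor $I\neq0$ and
every zero $x$ of $\sigma$. If $I$ is null, then $c$ is conformally flat near
$x$. If $I$ is spacelike, then near $x$ there is a conformal involution which
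fixes $\{\sigma=0\}$ pointwise and takes $\sigma$ to $-\sigma$.
\end{enumerate}
\end{theorem}

\noindent
Examples of failure at zeros of $\sigma$ for $n$ even were found by Graham and
Willse \cite[\S4]{GW} and by Hammerl \cite[Appendix B]{H1}. They show that in
general one cannot take $M_0=M$ in Theorem~\ref{main}.

Explicit ambient metrics with the right holonomy were known for Einstein metrics
\cite{Leit1}, \cite{Leis} and for special Einstein products \cite{GL}.
Armstrong and Leistner \cite{AL} realized conformal holonomy by ambient
connections which in general have torsion. The substantial case of
Theorem~\ref{main} is that of a parallel totally null subbundle
$N\subset\cT$. Here we start from the Walker metrics of \cite{LN}, \cite{Li}
and their ambient expansions, found by Anderson, Leistner, Lischewski and
Nurowski \cite{ALLN}. The new step is to analyze how the ambient metric can
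vary along the leaves of $N$. Either it is determined by its values on $\cG$,
or there is enough freedom to sum the series without enlarging the holonomy, or
its curvature must be holomorphic along the leaves. The last possibility yields
the counterexamples for $p\geq3$.

Section~\ref{ambtrac} fixes notation and gives a criterion for realizing the
conformal holonomy. Section~\ref{null} studies parallel null subbundles.
Theorems~\ref{main}, \ref{signatures} and \ref{definite} are proved in
\S\ref{holonomy}, \S\ref{examples} and \S\ref{def}, respectively.

\section{Ambient Metrics and Tractors}\label{ambtrac}

We use the definitions of \cite{CGGH} and the formulas of
\cite[Chapters 3 and 6]{FG}. Let $T$ generate the dilations of $\cG\times\R$
and let $\rho$ be the variable in $\R$. An ambient metric is a smooth metric
$\gt$ near $\cG=\{\rho=0\}$ which is homogeneous of degree $2$, pulls back to
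the tautological tensor on $\cG$, satisfies $\nt T=\Id$, and obeys the
following Ricci condition. For $n$ odd, $\Ric(\gt)=O(\rho^\infty)$. For $n$
even, $\Ric(\gt)=O(\rho^{n/2-1})$, and the pullback of
$\rho^{1-n/2}\Ric(\gt)$ to $\cG$ is pointwise the lift of a trace-free tensor
on $M$. One has $\Rt(T,\cdot)=0$ and $\nt_T\Rt=-2\Rt$.

Given $g\in c$, with Levi-Civita connection $\nabla$ and Schouten tensor $P$,
an ambient metric can be put in the normal form
\begin{equation}\label{normal}
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho=g+2\rho P+O(\rho^2).
\end{equation}
We always take the $\rho$-lines in its domain to be intervals containing $0$.
Set $\nu=\infty$ for $n$ odd and $\nu=n/2-2$ for $n$ even. The Taylor
coefficients of $g_\rho$ of order at most $\nu+1$ are determined by $g$. We
call them the \emph{determined coefficients}.

By homogeneity we may compute at $t=1$. Write $g'=\pa_\rho g_\rho$ and
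$A=g_\rho^{-1}g'$, let $\nabla^\rho$ be the Levi-Civita connection of $g_\rho$,
and let $u,v,w$ be vector fields on $M$. For any metric \eqref{normal},
\begin{equation}\label{conn}
\begin{gathered}
\nt_v\pa_t=v,\quad \nt_{\pa_\rho}\pa_t=\pa_\rho,\quad
\nt_{\pa_\rho}\pa_\rho=0,\quad \nt_v\pa_\rho=\nt_{\pa_\rho}v=\tfrac12Av,\\
\nt_vw=\nabla^\rho_vw-\tfrac12g'(v,w)\pa_t+(\rho g'-g_\rho)(v,w)\pa_\rho .
\end{gathered}
\end{equation}
The skew endomorphism $\Rt(\pa_\rho,v)$ annihilates $\pa_t$ and satisfies
\begin{equation}\label{curv}
\begin{split}
\la\Rt(\pa_\rho,v)\pa_\rho,u\ra&=\tfrac12g''(v,u)-\tfrac14g_\rho(Av,Au),\\
\la\Rt(\pa_\rho,v)w,u\ra&=\tfrac12(\nabla^\rho_wg')(v,u)
-\tfrac12(\nabla^\rho_ug')(v,w).
\end{split}
\end{equation}
With the index $\infty$ for $\pa_\rho$, the Ricci tensor has components
\begin{equation}\label{ricci}
\begin{split}
\Rt_{ij}&=\big(\rho g''-\rho g'A+\tfrac12(\tr A)(\rho g'-g_\rho)
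-(\tfrac n2-1)g'+\Ric(g_\rho)\big)_{ij},\\
\Rt_{i\infty}&=\tfrac12(\nabla^\rho_kA^k{}_i-\pa_i\tr A),\qquad
\Rt_{\infty\infty}=-\tfrac12\tr_{g_\rho}g''+\tfrac14\tr A^2 .
\end{split}
\end{equation}

At $\rho=0$ put $X=\pa_t$ and $Y=\pa_\rho$. Then
$\cT=\R X\oplus TM\oplus\R Y$, where $X,Y$ are null and $\la X,Y\ra=1$, and
\eqref{conn} becomes the tractor connection:
\begin{equation}\label{trac}
\nt_vX=v,\qquad \nt_vY=Pv,\qquad \nt_vw=\nabla_vw-P(v,w)X-g(v,w)Y .
\end{equation}
We identify subbundles of $\cT$ with dilation-invariant subbundles of
$T\cGt|_\cG$; thus $X^\perp=T\cG$. We write $a\wedge b$ for the endomorphism
$u\mapsto\la a,u\ra b-\la b,u\ra a$.

For $M$ connected, let $\cH\subset\End\cT$ be the parallel bundle of holonomy
algebras. Extend it to $\cGt$ by parallel translation along the $\rho$-lines.
The expression $\nt_{\pa_\rho}^j\big(\Rt(\pa_\rho,v)\big)$ involves $j+1$
transverse vector fields. So the main theorem of \cite{CGGH} shows that every
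ambient metric in normal form satisfies
\begin{equation}\label{cggh}
\Rt(\pa_\rho,v)\in\cH+O(\rho^\nu).
\end{equation}
In particular, if $n\neq4$, all values of $\Rt$ along $\cG$ lie in $\cH$. Our
task is to remove the error term.

\begin{lemma}\label{criterion}
An ambient metric in normal form realizes the conformal holonomy if
$\Rt(\pa_\rho,v)\in\cH$ everywhere on $\cGt$, for all $v$.
\end{lemma}

\begin{proof}
Parallel translation along the $\rho$-lines and the dilation orbits identifies
$T\cGt$ with the pullback of $\cT$. Then $\nt$ is the pulled-back connection
plus a dilation-invariant $1$-form $a$ with $a(T)=a(\pa_\rho)=0$,
$a|_{\rho=0}=0$ and $\pa_\rho a(v)=\Rt(\pa_\rho,v)$. Hence $a$ takes values in
$\cH$, and $\nt$ comes from a connection on the pullback of the principal
holonomy bundle of $\cT$. This gives one inclusion of groups, and loops in
$\cG$ give the other.
\end{proof}

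\begin{lemma}\label{transverse}
If $N\neq0$ is a parallel subbundle of $\cT$, then $N\not\subset X^\perp$ on a
dense open set.
\end{lemma}

\begin{proof}
If $N\perp X$ on an open set, differentiation gives $N\perp TM$ there. So
$N=\R X$, which is not parallel.
\end{proof}

For $\epsilon=1$, the next lemma describes the special Einstein products of
\cite{GL}.

\begin{lemma}\label{selfadjoint}
Let $S\neq\pm\Id$ be a parallel self-adjoint endomorphism of $\cT$ with
$S^2=\epsilon\Id$, $\epsilon=\pm1$. Then $\la SX,X\ra\neq0$ on a dense open
set. Over this set $c$ contains a metric with $\nabla P=0$ and
$P^2=\epsilon\Id$, and $g_\rho=g(1+\rho P)^2$ defines a Ricci-flat ambient
metric with $\Rt(\pa_\rho,\cdot)=0$.
\end{lemma}

\begin{proof}
If $\la SX,X\ra=0$ on an open set, differentiation shows that $X$ is an
eigenvector of $S$ there. This contradicts Lemma~\ref{transverse} for the other
eigenbundle. Where $\la SX,X\ra\neq0$, choose $g$ and the sign of $S$ so that
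$\la SX,X\ra=1$. Then $SX$ is null and orthogonal to $TM$, so $SX=Y$. By
\eqref{trac}, $P=S|_{TM}$ and $\nabla P=0$. Thus $\nabla^\rho=\nabla$, and
\eqref{curv} gives $\Rt(\pa_\rho,\cdot)=0$. Finally
$\tr A=2(\tr P-n\epsilon\rho)/(1-\epsilon\rho^2)$, and \eqref{ricci} gives
$$
\Rt_{ij}=\big(\tr P-n\epsilon\rho-\tfrac12(1-\epsilon\rho^2)\tr A\big)g_{ij}=0.
\qedhere
$$
\end{proof}

\section{Parallel Null Subbundles}\label{null}

Suppose that the values of an algebraic curvature tensor $R$ on $V$ preserve a
totally null subspace $N$. Pair symmetry and the first Bianchi identity give,
for $y,y'\in N$ and $a\in V$,
\begin{equation}\label{nullcurv}
\begin{gathered}
R(N,N^\perp)=0,\qquad R(y,a)\in N\wedge V,\\
R(y,a)y'=R(y',a)y,\qquad \tr\big(R(y,a)|_N\big)=\Ric(y,a).
\end{gathered}
\end{equation}
Here $N\wedge V$ consists of the skew endomorphisms which map $N^\perp$ into
$N$.

Let $N\subset\cT$ be a parallel totally null subbundle with
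$N\not\subset X^\perp$ at every point. The next two lemmas are essentially
contained in \cite{LN}, \cite{Li} and in \cite{ALLN}, respectively. We prove
them in the form we need.

\begin{lemma}\label{scale}
Locally there is $g\in c$ for which $Y\in N$. For any such $g$ we have
$N=\R Y\oplus L$, where $L\subset TM$ is totally null and parallel for $g$, and
$P$ is a section of $S^2L$.
\end{lemma}

\begin{proof}
The distribution $N^\perp\cap T\cG$ on $\cG$ is involutive, since $\nt$ is
torsion-free and $N^\perp$ is parallel. It is dilation-invariant and does not
contain $T$. So it is tangent to a local section $g$ of $\cG$. Then $Y$ is
orthogonal to $N^\perp\cap X^\perp$, that is, $Y-\lambda X\in N$ for some
$\lambda$. This vector is null, so $\lambda=0$. Now $L=N\cap X^\perp$ is
orthogonal to $X$ and $Y$, so it lies in $TM$. The remaining assertions follow
from \eqref{trac}.
\end{proof}

Fix such a $g$, and use it to raise and lower indices. Call a section of $S^2L$
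\emph{admissible} if it is divergence-free. Let $\phi=\phi_\rho$ be a smooth
family of admissible tensors with $\phi_0=0$, put $\psi=\phi'$, and take
$g_\rho=g+\phi$ in \eqref{normal}. The inverse of $g_\rho$ is $g^{-1}-\phi$, and
$\nabla^\rho-\nabla$ is the tensor
\begin{equation}\label{diff}
C^k_{ij}=\tfrac12\big(\nabla_i\phi_j{}^k+\nabla_j\phi_i{}^k-\nabla^k\phi_{ij}
+\phi^{kl}\nabla_l\phi_{ij}\big).
\end{equation}
Every contraction between two indices in $L$ vanishes. Hence $C^k_{ik}=0$ and
$C^k_{jl}C^l_{ik}=\frac12\nabla_l\phi_j{}^k\nabla_k\phi_i{}^l$. Commuting
derivatives in $\nabla_kC^k_{ij}$ then gives
\begin{equation}\label{walkerricci}
\Ric(g+\phi)_{ij}=R_{ij}-\tfrac12\nabla^k\nabla_k\phi_{ij}-R_{ikjl}\phi^{kl}
+\tfrac12\phi^{kl}\nabla_k\nabla_l\phi_{ij}
-\tfrac12\nabla_l\phi_j{}^k\nabla_k\phi_i{}^l,
\end{equation}
where $R_{ij}=g^{kl}R_{ikjl}$. Each term lies in $S^2L$; for the curvature term
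use $R(L,L^\perp)=0$. Equations \eqref{ricci} reduce to
\begin{equation}\label{walkerambient}
\Rt_{ij}=\big(\rho\phi''-(\tfrac n2-1)\phi'+\Ric(g+\phi)\big)_{ij},\qquad
\Rt_{i\infty}=\Rt_{\infty\infty}=0.
\end{equation}

\begin{lemma}\label{admissible}
The determined coefficients of positive order are admissible. Any admissible
family $\phi$ having these Taylor coefficients defines an ambient metric.
\end{lemma}

\begin{proof}
The first coefficient $2P$ is admissible, since $\nabla^jP_{ij}=\pa_i\tr P=0$.
Let $2\leq m\leq\nu+1$, and suppose that the coefficients of order less than
$m$ are admissible. Apply \eqref{walkerambient} to the truncation below order
$m$, and use \eqref{ricci} to find the effect of adding the next term
$\rho^mg^{(m)}$. The coefficient of $\rho^{m-2}$ in $\Rt_{\infty\infty}$ gives
$\tr g^{(m)}=0$. The coefficient of $\rho^{m-1}$ in $\Rt_{ij}$ then gives
$m(m-n/2)g^{(m)}\in S^2L$, and that in $\Rt_{i\infty}$ shows that $g^{(m)}$ is
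divergence-free.

For the second assertion, $\Rt_{ij}=O(\rho^{\nu+1})$, because this condition
involves only the determined coefficients. By \eqref{walkerambient},
$\Rt_{ij}$ is trace-free and the other components vanish.
\end{proof}

Such families exist over relatively compact sets. For $n$ even, truncate the
series. For $n$ odd, take a Borel sum
$\sum\chi(\rho/\epsilon_m)\rho^mg^{(m)}$ with \emph{constant} $\epsilon_m$.

By \eqref{conn} and \eqref{diff}, the bundle $\R\pa_\rho\oplus L$ is parallel
for the metric defined by any admissible family. We denote it again by $N$.
Since $R(L,L)=0$, the connection $\nabla$ is flat along the leaves of $L$. Let
$y^\alpha$ be affine coordinates on these leaves. Then $(\rho,y^\alpha)$ are
affine coordinates for $\nt$ on the leaves of $N$ in $\{t=1\}$, whatever $\phi$
is. For $y\in N$ define $D_y$ by $D_{\pa_\rho}=\pa_\rho$ and
$D_\ell=\nabla_\ell$, $\ell\in L$. In frames parallel along the leaves, $D$ is
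partial differentiation. From \eqref{curv} we obtain
\begin{equation}\label{key}
\Rt(\pa_\rho,v)\,y=\tfrac12(D_y\psi)(v)\in L,\qquad y\in N.
\end{equation}
The trace of this endomorphism of $N$ is half the divergence of $\psi$,
evaluated on $v$.

\begin{lemma}\label{linear}
Suppose that $\nabla_\ell P=0$ for all $\ell\in L$, and take $\phi=2\rho P$.
Then $\Rt_{ij}$ is affine in $\rho$. The endomorphism $\Rt(\pa_\rho,v)$ is
parallel along the $\rho$-lines, and it vanishes if the Cotton tensor does.
\end{lemma}

\begin{proof}
The quadratic terms in \eqref{walkerricci} vanish, which proves the first
assertion. By \eqref{diff}, $\nabla^\rho P=\nabla P$. So by \eqref{curv}, the
only components of the $2$-form $\Rt(\pa_\rho,v)$ are
$(\nabla_wP)(v,u)-(\nabla_uP)(v,w)$, which are independent of $\rho$. This form
annihilates $N$, and $\nt_{\pa_\rho}$ maps the coordinate fields into $N$.
Hence the form is parallel along the $\rho$-lines.
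\end{proof}

We also need two algebraic facts. The first prolongation $\fk^{(1)}$ of
$\fk\subset\fgl(N)$ is the space of symmetric maps $B:N\times N\to N$ with
$B(y,\cdot)\in\fk$ for all $y$. The classification of Cartan, Matsushima and
Kobayashi-Nagano \cite{KNa} states that a real irreducible $\fk$ with
$\fk^{(1)}\neq0$ is of one of three kinds. It may be $\fgl(1,\R)$ or
$\fgl(1,\C)$. It may be the sum of its center and one of the simple algebras
\begin{equation}\label{cartan}
\fsl(m,\R),\qquad\fsp(2m,\R),\qquad\fsl(m,\C),\qquad\fsp(2m,\C)
\end{equation}
in its defining representation. Otherwise $N\oplus\fk\oplus\fk^{(1)}$ is a
simple graded Lie algebra. In the last case the pairing $\tr B(y,\cdot)$ of
$\fk^{(1)}$ with $N$ is a nonzero multiple of the Killing form, so it is
nondegenerate. Since also $\so(2)^{(1)}=0$, we conclude:
\begin{equation}\label{prolong}
\text{if $\fk$ is irreducible and $(\fk\cap\fsl(N))^{(1)}\neq0$, then $\fk$ is
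of the second kind.}
\end{equation}

\begin{lemma}\label{algebra}
Suppose that $\fh\subset\so(V)$ preserves no nondegenerate subspace other than
$0$ and $V$. Let $N$ be an invariant totally null subspace with
$4\leq2\dim N<\dim V$, and put $\fh_0=\fh\cap(N\wedge V)$. Suppose that
$\fh_0|_N$ contains $\fs=\fsl(N,\R)$ or $\fs=\fsp(N,\R)$. Then one of the
following holds.
\begin{enumerate}
\item[(i)] $\fh$ contains every $B\in N\wedge V$ with $B|_N\in\fs$.
\item[(ii)] There is an invariant totally null subspace $N_2\neq0$ with
$N_2\perp N$, $N_2\cap N=0$ and $N\wedge N_2\subset\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $N\wedge V$ which annihilate $N$ form the nilpotent algebra
$N\wedge N^\perp$. By Levi's theorem, $\fs$ therefore lifts to a subalgebra of
$\fh_0$. The lift acts trivially on $N^\perp/N$, so $N^\perp=N\oplus W$, where
$W\neq0$ is nondegenerate and is annihilated by $\fs$.

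As an $\fs$-module, the stabilizer of $N$ in $\so(V)$ is the sum of
$N\wedge W$, $\Lambda^2N$, $\fgl(N)$ and $\so(W)$. The absolutely irreducible
module $N$ occurs only in the first summand. Hence
$\fh=\fh'\oplus(N\wedge W_0)$ for a subspace $W_0\subset W$ and a submodule
$\fh'$ in which $N$ does not occur. Taking the $N$-component of the restriction
to $W$ defines an equivariant map $\fh'\to W^*\otimes N$, which must vanish. So
$\fh'$ preserves $W$. The identity $[B,y\wedge w]=By\wedge w+y\wedge Bw$ shows
that $\fh'$ also preserves $W_0$. It follows that $W'=W\cap W_0^\perp$ is
$\fh$-invariant.

If $W'\neq0$, it is degenerate by hypothesis, and its radical
$N_2=W'\cap W_0$ satisfies (ii). If $W'=0$, then $\fh$ contains $N\wedge W$ and
$[N\wedge W,N\wedge W]=\Lambda^2N$. So it contains $N\wedge N^\perp$, and (i)
follows.
\end{proof}

\section{Holonomy}\label{holonomy}

\begin{proof}[Proof of Theorem~\ref{main}]
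The function $\dim\hol_x$ is bounded and lower semicontinuous, so it is locally
constant on a dense open set $M_1$. For every ball $U\subset M_1$ and
$x\in U$, the group $\Hol_x(U,c)$ is connected with Lie algebra $\hol_x$
\cite[\S II.10]{KNo}. Thus shrinking $U$ does not change $\cH$.

Let $U\subset M_1$ be a ball whose holonomy algebra $\fh$ is not exceptional.
We show that over some smaller ball there is an ambient metric satisfying the
hypothesis of Lemma~\ref{criterion}. The union of all such smaller balls and of
the components of $M_1$ with exceptional holonomy is then the required set
$M_0$. We shrink $U$ without further comment.

If $\fh=\so(V)$, any ambient metric will do. If $\fh$ preserves a proper
nondegenerate subspace, apply Lemma~\ref{selfadjoint} to the reflection in that
subspace. If $\fh$ is one of the three complex irreducible algebras, apply it
to the complex structure. If $\fh$ preserves a null line, Lemma~\ref{scale}
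gives $g$ with $P=0$, and $g_\rho=g$ defines a Ricci-flat ambient metric with
$\Rt(\pa_\rho,\cdot)=0$.

So assume that none of these occurs. There is then a minimal invariant subspace
$N$, totally null, with $4\leq2\dim N<n+2$, which does not satisfy condition
(b) of \S\ref{intro}. By Lemma~\ref{transverse} we may assume that
$N\not\subset X^\perp$. Choose $g$ as in Lemma~\ref{scale} and an admissible
family $\hat\phi$ with the determined coefficients, and put
$\hat\psi=\hat\phi'$. Let $\fk=\fh|_N$, which is irreducible, and let $\fk_0$
be its ideal $\fh_0|_N$.

\medskip
\noindent
\emph{Step 1. Either $\phi=2\rho P$ solves the problem, or
Lemma~\ref{algebra} applies.}
First let $n\neq4$. Suppose that $\Rt(Y,v)|_N=0$ along $\cG$ for all $v$, where
$\Rt$ is computed from $\hat\phi$. By \eqref{key}, $g^{(2)}=0$ and
$\nabla_\ell P=0$ for $\ell\in L$. Take $\phi=2\rho P$. This agrees with
$\hat\phi$ modulo $O(\rho^3)$, so $\Rt_{ij}=O(\rho^2)$. By Lemma~\ref{linear}
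the metric is Ricci-flat, hence ambient. By \eqref{cggh},
$\Rt(\pa_\rho,v)\in\cH$ at $\rho=0$, and by Lemma~\ref{linear} this persists
for all $\rho$.

Suppose instead that $\Rt(Y,v)|_N\neq0$ for some $v$ at some point of $\cG$.
There $\Rt$ is Ricci-flat and has values in $\fh$. By \eqref{nullcurv}, the map
$(y,y')\mapsto\Rt(y,v)y'$ is a nonzero element of $(\fk_0\cap\fsl(N))^{(1)}$.
By \eqref{prolong} and the choice of $N$, we have
$\fs\subset\fk\subset\fs\oplus\R\Id$ with $\fs=\fsl(N,\R)$ or $\fsp(N,\R)$. The
ideal $\fk_0$ is not central, so $\fs\subset\fk_0$.

Now let $n=4$. Then $\dim N=2$ and $L$ has rank one, so $\nabla_\ell P=0$
because $P$ is divergence-free. The family $2\rho P$ defines an ambient metric.
If the Cotton tensor vanishes on $U$, Lemma~\ref{linear} finishes the proof.
Otherwise some value of the tractor curvature is nonzero on $Y$, and it maps
$N$ into $L$. So the irreducible algebra $\fk\subset\fgl(2,\R)$ contains an
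element of rank one, and hence contains $\fsl(2,\R)$. As $\so(N^\perp/N)$ is
abelian, $[\fh,\fh]\subset\fh_0$, and $\fsl(2,\R)\subset\fk_0$. Alternative
(ii) of Lemma~\ref{algebra} does not occur for $n=4$, since $N_2$ would be an
invariant null line.

\medskip
\noindent
\emph{Step 2. Alternative {\rm(i)}.}
The ideal $\fs$ of $\fk$ defines a parallel subbundle of $\End N$. For any
admissible family, $\Rt(\pa_\rho,v)$ lies in $N\wedge T\cGt$. So it suffices to
arrange that $\Rt(\pa_\rho,v)|_N\in\fs$. If $\fs=\fsl(N,\R)$, this already
holds for $\hat\phi$, because $\hat\psi$ is divergence-free.

Let $\fs=\fsp(N,\R)$ with $\dim N\geq4$; then $\nu\geq2$. Choose the symplectic
form $\omega$ defining $\fs$ to be constant along the leaves of $N$. We use the
coordinates $y^0=\rho$ and $y^\alpha$ on the leaves, with Latin indices taking
all values and Greek indices the nonzero ones. The vector
$e=\omega^{\alpha0}\pa_\alpha\in L$ spans the $\omega$-orthogonal complement of
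$L$. For $\psi\in S^2N$ put $\Psi_{ab}=\omega_{ac}\omega_{bd}\psi^{cd}$. Then
$\psi\in S^2L$ if and only if $\Psi(e,\cdot)=0$. By \eqref{key}, the condition
$\Rt(\pa_\rho,v)|_N\in\fs$ for all $v$ reads
\begin{equation}\label{codazzi}
\pa_a\Psi_{bc}=\pa_b\Psi_{ac}.
\end{equation}
This condition implies that $\psi$ is divergence-free, since
$\fs\subset\fsl(N)$.

By \eqref{cggh}, $\hat\Psi$ satisfies \eqref{codazzi} modulo $O(\rho^\nu)$. So
$\pa_\alpha\hat\Psi_{\beta0}-\pa_\beta\hat\Psi_{\alpha0}$ vanishes at $\rho=0$
and has $\rho$-derivative $O(\rho^\nu)$. It is therefore $O(\rho^{\nu+1})$.
Because $\hat\psi$ is divergence-free, $\omega^{ab}\pa_a\hat\Psi_{b0}=0$.
Together with $\hat\Psi(e,\cdot)=0$, these two facts give
$\pa_e\hat\Psi_{00}=O(\rho^{\nu+1})$. Truncation or a Borel sum thus produces a
function $f=\hat\Psi_{00}+O(\rho^{\nu+1})$ with $\pa_ef=0$. Define
$$
\Psi_{00}=f,\quad
\Psi_{0\alpha}=\hat\Psi_{0\alpha}|_{\rho=0}+\int_0^\rho\pa_\alpha f\,d\rho,\quad
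\Psi_{\alpha\beta}=\hat\Psi_{\alpha\beta}|_{\rho=0}
+\int_0^\rho\pa_\alpha\Psi_{0\beta}\,d\rho .
$$
Consider in turn the quantities
$$
\pa_\alpha\Psi_{0\beta}-\pa_\beta\Psi_{0\alpha},\quad
\Psi_{\alpha\beta}-\Psi_{\beta\alpha},\quad
\pa_\gamma\Psi_{\alpha\beta}-\pa_\alpha\Psi_{\gamma\beta},\quad
\Psi_{0\beta}e^\beta,\quad \Psi_{\alpha\beta}e^\beta .
$$
Each vanishes at $\rho=0$ and has zero $\rho$-derivative. So $\Psi$ is
symmetric, satisfies \eqref{codazzi}, and annihilates $e$. The defining
integrals also give $\Psi=\hat\Psi+O(\rho^{\nu+1})$. Hence
$\phi=\int_0^\rho\psi\,d\rho$ is admissible and has the determined
coefficients. It defines the required ambient metric.

\medskip
\noindent
\emph{Step 3. Alternative {\rm(ii)}.}
Here $\nu\geq1$, and we may assume that $N_2\not\subset X^\perp$. The bundle
$N_+=N\oplus N_2$ is parallel, totally null and contains $Y$. So
$N_+=\R Y\oplus L_+$ with $L\subset L_+$, and \S\ref{null} applies to $N_+$. In
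the affine coordinates on a leaf of $N_+$, both $N$ and $N_2$ are constant
subspaces, and $N_2$ is transverse to $\{\rho=0\}$.

For $y\in N_2$, the vector $\Rt(\pa_\rho,v)y$ computed from $\hat\phi$ lies in
$N$ by \eqref{key}, and in $N_2+O(\rho^\nu)$ by \eqref{cggh}. Hence
$D_y\hat\psi=O(\rho^\nu)$. In particular $P$ is constant along $N_2\cap L_+$. We
can therefore extend $2P$ from $\rho=0$ to a section $\psi$ of $S^2L$ which is
constant along $N_2$. It is divergence-free, since on each leaf it is a
translate of $2P$, and $\psi=\hat\psi+O(\rho^{\nu+1})$. So
$\phi=\int_0^\rho\psi\,d\rho$ defines an ambient metric. For this metric
$\Rt(\pa_\rho,v)N_2=0$ by \eqref{key}. The argument of Lemma~\ref{criterion}
shows that $N_2$ is parallel.

Since $\Rt(N_+,N_+)=0$, the connection is flat along the leaves of $N_+$, and
$\cH$ is parallel along them. For $y\in N$ and $y_2\in N_2$, the second Bianchi
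identity and \eqref{nullcurv} give
$$
(\nt_{y_2}\Rt)(y,a)=(\nt_y\Rt)(y_2,a)\in
(N\wedge T\cGt)\cap(N_2\wedge T\cGt)=N\wedge N_2\subset\cH .
$$
Every point near $\cG$ is joined to $\cG$ by a segment in a direction
$y_2\in N_2$. Take $y=\pa_\rho$, and take $a$ parallel along the segment. Then
$\Rt(\pa_\rho,a)$ starts in $\cH$ by \eqref{cggh}, and its derivative lies in
$\cH$. So it stays in $\cH$.
\end{proof}

\section{Counterexamples}\label{examples}

\begin{proof}[Proof of Theorem~\ref{signatures}]
In the signatures of (1) there are no exceptional algebras. Indeed, none of the
algebras \eqref{list} acts irreducibly in signature $(p+1,q+1)$, and a totally
null subspace $N$ has $\dim N\leq3$ and $2\dim N<n+2$. So (1) follows from
Theorem~\ref{main}. For (2) there are three cases.

\medskip
\noindent
\emph{The case $p=1$, $q$ odd.}
Take the Fefferman conformal structure of a strictly pseudoconvex hypersurface
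in $\C^{n/2}$. Its holonomy algebra lies in $\su(1,n/2)$ \cite{CG2}, so an
ambient metric realizing the holonomy is Ricci-flat. But by
\cite[Proposition 3.9]{GH}, the obstruction tensor is a nonzero multiple of
$\eta\,\theta^2$. Here $\theta$ is a contact form and $\eta$ is the obstruction
to smooth solvability of Fefferman's Monge-Amp\`ere equation. There are
hypersurfaces on which $\eta$ vanishes nowhere \cite{Gr}.

\medskip
\noindent
\emph{The case $p=q=2$.}
Repeat this construction for $n=4$, with the complex coordinates and their
conjugates replaced by independent real variables. Fefferman's K\"ahler ambient
metric becomes para-K\"ahler, with Ricci form vanishing along $\cG$. So the
conformal holonomy algebra lies in $\fsl(3,\R)\subset\so(3,3)$, which again
forces Ricci-flatness. The obstruction $\eta$ is the same nonzero rational
function of the jet of the hypersurface. It is therefore nonzero for suitable
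real jets.

\medskip
\noindent
\emph{The case $p\geq3$.}
Put $d=n-6$. Let $(x^1,x^2,y_1,y_2)\in\C^4$ and $\zeta\in\R^{p-3,q-3}$, with
$\Re x^1>0$. Write $x=x^1$ and
$$
w=x^1y_1+x^2y_2,\qquad \alpha=x^1dx^2-x^2dx^1,\qquad
Q=2\Re w+\la\zeta,\zeta\ra .
$$
Define
$$
S=\frac{w}{x\bar x}+\frac{\la\zeta,\zeta\ra}{\bar x(x+\bar x)},\qquad
b=\frac1{x^4}\Big(\frac{\bar x}{x+\bar x}\Big)^{d/2},
$$
so that $\Re S=Q/(2x\bar x)$. Let $f:\R\to\R$ be smooth and nowhere
real-analytic. Choose a smooth function $\Phi$ on $\C$ with $\Phi(i\tau)=f(\tau)$
such that $\bar\pa\Phi$ vanishes to infinite order on $i\R$. Set
$$
\gt=2\Re(dx^1dy_1+dx^2dy_2)+\la d\zeta,d\zeta\ra+H,\qquad
H=\Re(F\alpha^2),\quad F=x\bar x\,b\,\Phi(S).
$$
This metric has signature $(p+1,q+1)$ and is homogeneous of degree $2$. The
Euler field $T$ satisfies $\alpha(T)=0$, so $\gt(T,\cdot)=\frac12dQ$ and
$\nt T=\Id$. Thus $\cG=\{Q=0\}$ is the ray bundle of a smooth conformal
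structure $(M,c)$ of signature $(p,q)$.

We claim that $\Ric(\gt)$ vanishes to infinite order on $\cG$. The Taylor series
of $\Phi$ at points of $i\R$ are formally holomorphic, so it suffices to prove
Ricci-flatness when $\Phi$ is holomorphic. Let $N$ be the span of the
$y$-directions. Then $H\in S^2N$, and the vectors dual to $\alpha$ and
$\bar\alpha$ annihilate $F$. So $H$ is divergence-free, and
\eqref{walkerricci}, applied to the flat metric $\gt-H$, reduces to
$\Ric(\gt)=-\frac12\square H$. Here $\square$ is the flat Laplacian. Regarding
$F$ as a function of $x,\bar x,w,\zeta$, we find
$$
\square(F\alpha^2)=\big(4(4F_w+xF_{xw}+wF_{ww})+\Delta_\zeta F\big)\alpha^2 .
$$
Since $F_w=b\,\Phi'(S)$, direct differentiation gives
$$
\Delta_\zeta F=\frac{2d\,x}{x+\bar x}\,b\,\Phi'
+\frac{4x\la\zeta,\zeta\ra}{\bar x(x+\bar x)^2}\,b\,\Phi''
=-4(4F_w+xF_{xw}+wF_{ww}).
$$
This proves the claim, so $\gt$ is an ambient metric for $(M,c)$.

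For constant $y\in N$ we have $\nt_ay=\frac12(\pa_yH)(a)$. So $N$ is parallel.
Along $\cG$, the tensor $\pa H/\pa y_j$ is a multiple of $\alpha^2$, and the
vector dual to $\alpha$ is a combination of the $\pa/\pa y_j$. Hence the
complex structure of $N\cong\C^2$ is parallel for the tractor connection.

Suppose that an ambient metric $\hat g$ realizes the conformal holonomy of a
connected open subset of $M$. Then $N$ and its complex structure extend to
parallel objects for $\hat g$. By \eqref{nullcurv}, the leaves of $N$ are
locally complex affine spaces, along which $\hat\nabla$ is flat. The two
Bianchi identities show that $(\hat\nabla_{y''}\hat R)(y,a)y'$ is symmetric in
$y,y',y''\in N$. It is complex linear in $y'$, hence also in $y''$. Thus, for
$y,y',a$ parallel along a leaf, $\hat R(y,a)y'$ is a holomorphic function on
the leaf. In particular it is real-analytic along geodesics in the leaf.

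Through a point of $\cG$ over our open set, take the line $\gamma(s)$ with
constant velocity $y\in N$ such that $dw(y)=i$. It lies in $\cG$ and is a
geodesic of $\gt$. Both metrics induce the tractor connection along $\cG$, so
$\gamma$ is also a geodesic of $\hat g$, with the same parallel fields $a$.
Moreover $\hat R(y,a)=\Rt(y,a)$ along $\gamma$. Indeed, both sides depend only
on $a$ modulo $N$, so $a$ can be replaced by a vector tangent to $\cG$. Now
$$
\la\Rt(y,a)y,a\ra=\tfrac12(\pa_y^2H)(a,a)
=\tfrac12\Re\Big(\alpha(a)^2\,\frac{b}{x\bar x}\Big)\,
f''\Big(\tau_0+\frac{s}{x\bar x}\Big)
$$
for some $\tau_0\in\R$. The quantities $x$, $b$ and $\alpha(a)$ are constant
along $\gamma$, and $\alpha(a)$ can be any complex number. So $f''$ is
real-analytic near $\tau_0$, a contradiction.
\end{proof}

The last conformal structure is as regular as $f$. So the analyticity
hypothesis for the equality of groups in \cite{CGGH} cannot be weakened to any
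Gevrey class of order greater than one.

\section{Definite Signature}\label{def}

In this section $c$ is positive definite. We use three regularity facts.
Einstein metrics are real-analytic in harmonic coordinates \cite{DK}. In even
dimension at least $4$, a smooth conformal structure with vanishing obstruction
tensor is real-analytic in suitable local coordinates \cite{LL}. Finally, a
smooth conformal diffeomorphism between real-analytic conformal manifolds of
dimension at least $2$ is real-analytic. By the last fact, analyticity of
$(M,c)$ is a local question.

The following lemma is close to the description of decomposable holonomy in
\cite{ALt}.

\begin{lemma}\label{points}
Suppose that $\fh\neq\so(n+1,1)$. Near each $x\in M$, one of the following
holds.
\begin{enumerate}
\item[(A)] $c$ contains a Ricci-flat metric, or a metric as in
Lemma~\ref{selfadjoint} with $\epsilon=1$.
\item[(B)] There is a null parallel tractor $I\neq0$ with $\sigma(x)=0$.
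\item[(C)] There is a unit spacelike parallel tractor $I$ with $\sigma(x)=0$.
\end{enumerate}
Case {\rm(A)} holds on a dense open set.
\end{lemma}

\begin{proof}
No proper subalgebra of $\so(n+1,1)$ acts irreducibly \cite{DO}. So near $x$
there is either a parallel null line bundle, or a parallel orthogonal splitting
$\cT=V_1\oplus V_2$ with $V_1\neq0$ positive definite. A parallel null line
bundle is flat, since by Lemmas~\ref{transverse} and \ref{scale} it is locally
spanned by the parallel tractor $Y$ on a dense open set. This gives (A) or (B).

In the second case let $X_1$ be the $V_1$-component of $T$ along $\cG$, and put
$Q_1=|X_1|^2$. Where $Q_1\neq0$, Lemma~\ref{selfadjoint} gives (A). Suppose that
$Q_1(z)=0$ for $z$ over $x$. To obtain (C), it suffices to show that $V_1$ is
flat near $x$.

Choose a section $y$ of $V_2$ near $z$ with $\la T,y\ra=1$. The vector field
$Z=X_1-Q_1y$ is tangent to $\cG$. It satisfies $\nt_ZX_1=X_1$, so
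$ZQ_1=2Q_1$. Where $Q_1\neq0$, the ambient metric of Lemma~\ref{selfadjoint} is
locally a product. Let $R_1$ be the curvature of the factor tangent to $V_1$.
Then $\nt_ZR_1=\nt_TR_1=-2R_1$, so $Q_1|R_1|$ is constant along the flow of
$Z$. For $a,b\in V_1$,
$$
R_1(a,b)=\Rt\big(a-\la a,T\ra y,\;b-\la b,T\ra y\big)\big|_{V_1}
$$
is given by the tractor curvature, so $R_1$ is bounded near $z$. Along the
backward flow, $Q_1$ decays exponentially and the speed is $O(Q_1^{1/2})$. Thus
trajectories which start close to $z$ stay close to $z$, and $Q_1|R_1|$ tends
to $0$ on them. Hence $R_1=0$ on a dense subset of a neighborhood of $z$, and
$V_1$ is flat there.
\end{proof}

In case (C), $\Sigma=\{\sigma=0\}$ is a hypersurface, and off $\Sigma$ the
metric $g_+=\sigma^{-2}g$ satisfies $\Ric(g_+)=-(n-1)g_+$ \cite{Go}. Each
metric $k$ in the induced conformal class on $\Sigma$ determines a unique
$g\in c$ near $\Sigma$ such that
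\begin{equation}\label{geodesic}
g=dr^2+k_r,\qquad \sigma=r,\qquad k_0=k.
\end{equation}
It is found by solving a noncharacteristic first order equation
\cite[Chapter 4]{FG}. So it is real-analytic if the data are.

In case (B), $I$ is proportional to $X$ at $x$, and we scale it so that $I=T$
at a point $z$ over $x$. Suppose that $I$ extends to an ambient vector field
$\widetilde I$ with $\nt\widetilde I=O(\rho^\infty)$. Then
\begin{equation}\label{flatpoint}
\text{$\Rt$ vanishes to infinite order at $z$.}
\end{equation}
Indeed, $Z=T-\widetilde I$ vanishes at $z$ and has
$\nt Z=\Id+O(\rho^\infty)$. Hence $\Rt(Z,\cdot)=O(\rho^\infty)$, and the second
Bianchi identity gives $\nt_Z\Rt=-2\Rt+O(\rho^\infty)$. A lowest nonzero Taylor
term of $\Rt$ at $z$ would have degree $-2$, which is impossible.

\begin{proof}[Proof of Theorem~\ref{definite}]
(1) In case (A), $c$ locally contains an Einstein metric or a product of
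Einstein metrics, so it is real-analytic. There is also a Ricci-flat ambient
metric there. So if $n$ is even, the obstruction tensor vanishes on a dense
set, hence everywhere, and (1) follows. Let $n$ be odd.

In case (B), an extension $\widetilde I$ as above exists by \cite{GW}. By
\eqref{flatpoint}, the tractor curvature vanishes to infinite order at $x$.
Trivialize $\cT$ by parallel translation along rays from $x$. Then the
connection form vanishes to infinite order at $x$, the tractor $I$ is constant,
and $X$ defines a local diffeomorphism to the sphere of null lines.
Stereographic projection gives coordinates $\xi$ centered at $x$ and a metric
$g\in c$ with $g=d\xi^2+O(|\xi|^\infty)$ and, up to a constant,
$\sigma=|\xi|^2$.

In the inverted coordinates $\xi/|\xi|^2$, the Ricci-flat metric
$\check g=|\xi|^{-4}g$ differs from the Euclidean metric by terms which decay
faster than any power, with all derivatives. Let $\mathbf R$ be the vector of
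its curvature components in these coordinates. The tensor Laplacian of a
Ricci-flat curvature tensor is quadratic in the curvature. So the scalar
Laplacian satisfies
$|\Delta_{\check g}\mathbf R|\leq O(|\xi|^\infty)(|\mathbf R|+|\pa\mathbf R|)$.
Put $u=|\xi|^{2-n}\mathbf R$. By covariance of the conformal Laplacian,
$$
|\Delta_gu|\leq C(|u|+|\nabla u|)
$$
near $x$, and $u$ is smooth and vanishes to infinite order at $x$. Aronszajn's
theorem \cite{Ar} gives $u=0$. So $c$ is conformally flat near $x$.

In case (C), use \eqref{geodesic}. Since $\dim\Sigma=n-1$ is even, the Einstein
equation forces all odd Taylor coefficients of $k_r$ to vanish
\cite[Chapter 4]{FG}. (The indicial factors at order $j$ are $j-(n-1)$ and
$j-2(n-1)$.) Therefore
$$
g^\pm=ds_1^2+ds_2^2+k_{\pm|s|}
$$
are smooth metrics near $\Sigma\times\{0\}$ in $\Sigma\times\R^2$. They are
collapsing sphere products in the sense of Leitner \cite{Leit2}. In polar
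coordinates, $g^\pm=|s|^2(d\theta^2+g_+)$. Hence
$$
s_1^{-2}g^\pm=d\tau^2+(\cosh\tau)^2g_+,\qquad \cosh\tau=|\cos\theta|^{-1},
$$
which is Einstein. The same holds with $s_2$ in place of $s_1$. So $[g^\pm]$
has vanishing obstruction tensor in the even dimension $n+1$, and is
real-analytic. The densities $s_1$ and $s_2$ come from parallel tractors, so
they are real-analytic too.

It follows that the hypersurfaces $D^\pm=\{s_2=0\}$ are real-analytic conformal
manifolds, with real-analytic scale $s_1$. The half $\{s_1\geq0\}$ of $D^\pm$ is
the side $\{\pm r\geq0\}$ of $M$. Both induce the same analytic structure on
$\Sigma$. Now choose $k$ to be real-analytic, and compute \eqref{geodesic} in
$D^+$ and in $D^-$. We find that the restrictions of $k_r$ to $r\geq0$ and to
$r\leq0$ both extend real-analytically across $r=0$. Since $k_r$ is smooth, the
two extensions have the same Taylor series. So $k_r$ is real-analytic.

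\medskip
(2) If $\fh=\so(n+1,1)$, Lemma~\ref{criterion} applies to any ambient metric.
Otherwise $c$ is real-analytic by (1), and by Grauert's theorem it contains a
global real-analytic metric $g$. For $n$ odd, the ambient series for $g$
converges near $\cG$ \cite{FG}. The class of $\Rt(\pa_\rho,v)$ modulo $\cH$ is
then real-analytic in $\rho$, and it vanishes to infinite order by
\eqref{cggh}. So Lemma~\ref{criterion} applies.

\medskip
(3) By analyticity, every connected open subset of $M$ has holonomy algebra
$\fh$. Suppose that $\gt$ realizes the conformal holonomy. Then every local
parallel tractor $I$ extends locally to a parallel vector field $\widetilde I$.
If $I$ is null and $\sigma(x)=0$, then \eqref{flatpoint} and analyticity show
that $c$ is conformally flat. If $I$ is a unit spacelike tractor, put
$s=\gt(T,\widetilde I)$. Locally $\gt=ds^2+g_0$ and $T=s\pa_s+T_0$, where $g_0$
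and $T_0$ live on $\{s=0\}$. The isometry $s\mapsto-s$ preserves $T$, and hence
$\cG=\{\gt(T,T)=0\}$. It induces the required involution.

Conversely, assume the conditions in (3). We claim that near each $x$ there is
a real-analytic Ricci-flat ambient metric with holonomy algebra $\fh$. In case
(A) this is the explicit metric found above, and in case (B) it is the flat
one. In case (C), take $k$ real-analytic. The involution gives $k_r=k_{-r}$. So
$$
ds^2+2\rho\,dt^2+2t\,dt\,d\rho+t^2k_{\sqrt{-2\rho}}
$$
is real-analytic for both signs of $\rho$. It is Ricci-flat, since for $\rho<0$
it is the product of a line and the cone over $g_+$. On its null cone
$s^2+2\rho t^2=0$, it induces $ds^2+k_s$ at $t=1$. So it is an ambient metric
for $c$. The field $\pa_s$ is parallel, and is transverse to the cone where
$s\neq0$. At such points the infinitesimal holonomy is therefore spanned by
tangential derivatives. By analyticity the holonomy algebra is $\fh$.

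Put these local metrics in normal form relative to a global real-analytic
$g\in c$. By \cite[Corollary 5.3]{H1}, locally on a dense open set there is only
one real-analytic Ricci-flat ambient metric in this normal form with holonomy
algebra $\fh$. So their Taylor series in $\rho$ agree on overlaps, and they
patch to an ambient metric near $\cG$. It satisfies the hypothesis of
Lemma~\ref{criterion}.
\end{proof}

\end{document}
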